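\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The number of automorphisms of Galton--Watson trees:\\ the sharp moment condition and heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olsson and Wagner proved that the number of automorphisms of a conditioned critical Galton--Watson tree is asymptotically log-normal if the offspring distribution $\xi$ has a finite fifth moment. We show that $\E\xi^2\log^2\xi<\infty$ suffices, give a formula for the variance constant, and prove that this constant is always positive. Among distributions with finite variance, or more generally those attracted to a stable law of index in $(1,2]$, the condition is also necessary for the logarithm to fluctuate on the scale $\sqrt n$. We characterize the finite-variance distributions for which some normalization gives a normal limit. We also find the limit law when the tail of $\xi$ varies regularly with index $-\alpha$, $1<\alpha\le2$. For $\alpha<2$ it is not normal.
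\end{abstract}

\noindent\textbf{Keywords:} Galton--Watson tree, automorphism group, additive functional, central limit theorem, stable domain of attraction

\section{Introduction}

A large random tree has many symmetries that come from exchanging small isomorphic branches with a common parent. Since such branches occur all over the tree, one expects the logarithm of the number of automorphisms to obey a central limit theorem. This was proved for binary trees by B\'ona and Flajolet \cite{BF}, and for labeled trees by Isaev, Southwell and Zhukovskii \cite{ISZ}. The most general result we know of is due to Olsson and Wagner \cite{OW}. Besides treating P\'olya trees, they show in \cite[Theorem 1]{OW} that a conditioned critical Galton--Watson tree $\cT_n$ with $\E\xi^5<\infty$ satisfies
\begin{equation}\label{eq:clt}
\frac{\log|\aut\cT_n|-\mu n}{\sqrt n}\xrightarrow{d}\mathrm N(0,\sigma^2)
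\end{equation}
for some $\mu$ and some $\sigma^2\ge0$. They suspect that the exponent $5$ can be lowered, and they compute the constants for labeled trees and for bounded degrees. The exponent comes from a general theorem on almost local functionals \cite{RSW}, which builds on work of Janson \cite{Janson}. A condition of the same kind appears in the recent central limit theorem for subtree counts \cite{RR}. For infinite variance, there are limit theorems for degree counts \cite{Thevenin} and fringe subtree counts \cite{BHJ}, but we know of none for automorphisms. In this paper we find the exact moment condition for \eqref{eq:clt} and study what happens when it fails.

Let $\xi$ take values in the non-negative integers, with $p_k=\Prob(\xi=k)$ and $\Phi(x)=\sum_kp_kx^k$. We always assume $\E\xi=1$ and $p_1<1$. In the \emph{Galton--Watson tree} $\cT$, the numbers of children of the vertices are independent copies of $\xi$. The \emph{conditioned} tree $\cT_n$ is $\cT$ given $|\cT|=n$. Limits are taken along $n\equiv1\pmod h$, where $h=\gcd\{k:p_k>0\}$ is the span of $\xi$. Our results concern distributions with the following property, which holds in particular whenever $\Var\xi<\infty$:
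\begin{equation}\tag{A}\label{eq:A}
\xi\text{ is in the domain of attraction of a stable law of index }\alpha\in(1,2].
\end{equation}

Trees are rooted and ordered. Isomorphisms and automorphisms preserve the root but ignore the order. We write $d(v)$ for the number of children of $v$, $\deg T$ for that of the root, and $u\prec v$ if $u$ is a strict ancestor of $v$. The \emph{fringe subtree} $T_v$ consists of $v$ and its descendants. A sum $\sum_c$ runs over the children of the root, and the trees $T_c$ are the \emph{branches} of $T$. For an isomorphism class $B$, let $W(B)=\Prob(\cT\in B)$, and let $\mathrm{mult}(B)$ be the number of branches of $T$ in $B$. Put
\[
F(T)=\log|\aut T|,\qquad f(T)=\sum_B\log(\mathrm{mult}(B)!).
\]
Let $g(k)$ be the mean of $f$ for a tree whose branches are $k$ independent copies of $\cT$. Then $0\le g(k)\le\log k!$, so
\[
\mu=\E f(\cT)=\E g(\xi)
\]
is finite under \eqref{eq:A}. For a non-root vertex $v$, let $\lambda(v)$ be the logarithm of the number of siblings $v'$ of $v$, including $v$ itself, with $T_{v'}\cong T_v$. We read $\xi^2\log^2\xi$ and similar expressions as $0$ when $\xi=0$.

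\subsection{Results}

Our first theorem weakens the hypothesis of \cite[Theorem 1]{OW} and strengthens its conclusion.

\begin{theorem}\label{thm:clt}
If $\E\xi^2\log^2\xi<\infty$, then \eqref{eq:clt} holds, and
\[
\E\log|\aut\cT_n|=\mu n+o(\sqrt n),\qquad \Var\log|\aut\cT_n|=\sigma^2n+o(n).
\]
The constant $\sigma^2$ is strictly positive. With $\kappa=\E[\xi g(\xi-1)]-\mu$, it equals
\begin{equation}\label{eq:sigma}
\sigma^2=\Var f(\cT)+2\E\sum_c\lambda(c)\big(F(\cT_c)-\mu|\cT_c|\big)-\frac{\kappa^2}{\Var\xi}.
\end{equation}
\end{theorem}

The moment condition is sharp, even if we allow arbitrary centering and pass to subsequences.

\begin{theorem}\label{thm:converse}
Assume \eqref{eq:A} and $\E\xi^2\log^2\xi=\infty$.
\begin{enumerate}
\item[(a)] For every $M$, we have $\sup_x\Prob\big(\big|\log|\aut\cT_n|-x\big|\le M\sqrt n\big)\to0$.
\item[(b)] Let $\Var\xi<\infty$. Then there are constants $e_n$ and $b_n>0$ with $(\log|\aut\cT_n|-e_n)/b_n\xrightarrow{d}\mathrm N(0,1)$ if and only if $x\mapsto\E[\xi^2\log^2\xi;\,\xi\le x]$ is slowly varying.
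\end{enumerate}
\end{theorem}

Thus, under \eqref{eq:A}, the limit theorem \eqref{eq:clt} holds \emph{if and only if} $\E\xi^2\log^2\xi<\infty$. We make no claim about the converse without \eqref{eq:A}. Finite variance alone does not guarantee a normal limit under any normalization. For a counterexample, take $p_k$ proportional to $1/(k^2\log k)$ for $k=2^{2^j}$, and put the remaining mass at $0$.

For regularly varying tails we can identify the limit. Let $m_n$ be the least integer with $\Prob(\xi>m_n)\le1/n$.

\begin{theorem}\label{thm:heavy}
Suppose that $\Prob(\xi>x)$ is regularly varying with index $-\alpha$.
\begin{enumerate}
\item[(a)] If $1<\alpha<2$, then $(\log|\aut\cT_n|-\mu n)/m_n\xrightarrow{d}Z_\alpha$, where
\[
\E e^{itZ_\alpha}=\frac{\int_{\mathbb R}e^{\Psi(s,t)}\,ds}{\int_{\mathbb R}e^{\Psi(s,0)}\,ds},\qquad
\Psi(s,t)=\int_0^\infty\big(e^{ix(s+t\log x)}-1-ix(s+t\log x)\big)\frac{\alpha\,dx}{x^{\alpha+1}}.
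\]
The law of $Z_\alpha$ has a density and is not normal.
\item[(b)] If $\alpha=2$ and $\E\xi^2\log^2\xi=\infty$, then $(\log|\aut\cT_n|-\mu n)/b_n\xrightarrow{d}\mathrm N(0,1)$, where
\[
b_n^2=n\min_{\theta\in\mathbb R}\E\big[\xi^2(\log\xi-\theta)^2;\,\xi\le m_n\big].
\]
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:clt}, this covers every tail index $\alpha>1$. For example, $\Prob(\xi>x)\sim Cx^{-2}$ gives $b_n^2\sim Cn(\log n)^3/48$. In (a) the scale is $m_n$, although a single vertex of degree $m_n$ contributes about $m_n\log m_n$. The logarithm cancels because the sum of the degrees is fixed.

All three theorems rest on a comparison of the automorphism group with the degree sequence.

\begin{theorem}\label{thm:reduction}
Under \eqref{eq:A}, we have $\E\big(\log|\aut\cT_n|-\sum_{v\in\cT_n}g(d(v))\big)^2=O(n)$.
\end{theorem}

Section~\ref{sec:prel} collects the tools we need. Section~\ref{sec:degrees} proves a refined form of Theorem~\ref{thm:reduction}. Theorem~\ref{thm:clt} follows in Section~\ref{sec:clt}, and Theorems~\ref{thm:converse} and~\ref{thm:heavy} in Section~\ref{sec:heavy}.

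\section{Preliminaries}\label{sec:prel}

An automorphism permutes isomorphic branches and acts within each branch. Hence, as in \cite{OW}, $F$ is the additive functional with toll $f$:
\[
F(T)=\sum_{v\in T}f(T_v).
\]
We use two elementary facts repeatedly. First, since $\log m!-\log m=\log(m-1)!$, for every child $c$ of the root
\begin{equation}\label{eq:delete}
f(T)-\lambda(c)=f(T\text{ with the branch }T_c\text{ deleted}).
\end{equation}
Second, if $u$ is the parent of $v$, then $|T_u|\ge e^{\lambda(v)}|T_v|$. Let $\Lambda(w)$ be the sum of $\lambda(v)$ over the non-root vertices $v$ on the path from the root to $w$, including $w$. Then
\begin{equation}\label{eq:orbit}
0\le\Lambda(w)\le\log|T|.
\end{equation}

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put $S_n=\sum_{i\le n}(\xi_i-1)$. We regard $(\xi_i)$ as the depth-first degree sequence of an infinite forest of independent copies of $\cT$, with vertices $1,2,\dots$. The fringe subtree $\cF_i$ at vertex $i$ is coded by $\xi_i,\dots,\xi_{i+|\cF_i|-1}$ and is distributed as $\cT$. By the cycle lemma (see \cite[Section 15]{Survey}), $\Prob(|\cT|=n)=\Prob(S_n=-1)/n$. Moreover, a uniformly random cyclic rotation of the degree sequence of $\cT_n$ is distributed as $(\xi_1,\dots,\xi_n)$ given $S_n=-1$. We write $\E_n$ for expectation under this conditioning.

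Assume \eqref{eq:A} from now on, and fix $\beta\in(1,\alpha)$, so that $\E\xi^\beta<\infty$. There is a sequence $a_n$, regularly varying with index $1/\alpha$, such that $S_n/a_n$ converges to a stable law with a bounded, continuous, everywhere positive density $\mathfrak p$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} states that
\[
a_n\Prob(S_n=x)=h\,\mathfrak p(x/a_n)+o(1)
\]
uniformly for $x\equiv-n\pmod h$. In particular, $\Prob(|\cT|=n)\asymp1/(na_n)$. This is at least $n^{-2}$ for large $n$, and it gives $\E\log^2|\cT|<\infty$. Also, $\sup_x\Prob(S_{n-N}=x)/\Prob(S_n=-1)$ is bounded for $N\le2n/3$. So there is a constant $C_0$ such that
\begin{equation}\label{eq:density}
\E_nX\le C_0\E X\quad\text{if $X\ge0$ depends on at most $2n/3$ of the $\xi_i$.}
\end{equation}
Splitting a sum into two halves, we obtain for every function $\zeta$
\begin{equation}\label{eq:degvar}
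\E_n\Big(\sum_{i\le n}\big(\zeta(\xi_i)-\E\zeta(\xi)\big)\Big)^2\le2C_0\,n\Var\zeta(\xi).
\end{equation}

The only central limit theorem for trees that we use is the following.

\begin{theorem}[{Janson \cite[Theorem 1.13]{Janson}}]\label{thm:janson}
Let $0<\Var\xi<\infty$. Let $\tilde f$ be a bounded function of a tree that depends only on a fixed number of its first generations, and put $X=\sum_{v}\tilde f(\cT_{n,v})-n\E\tilde f(\cT)$. Then, for some $\gamma\ge0$, we have $\E X=o(\sqrt n)$, $\Var X=\gamma^2n+o(n)$ and $X/\sqrt n\xrightarrow{d}\mathrm N(0,\gamma^2)$.
\end{theorem}

\section{The automorphism group and the degree sequence}\label{sec:degrees}

We first show that large isomorphic branches are rare, and then bound sums of non-negative tolls. The main estimate follows by cutting the degree sequence into two pieces to which \eqref{eq:density} applies.

\subsection{Isomorphic branches}

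Let $q=\max\{p_0,1-p_0\}<1$. The height bound in the next lemma is the argument of \cite[Lemma 1]{OW}.

\begin{lemma}\label{lem:iso}
If the trees in $B$ have height $H$, then $W(B)\le q^H$. For every $r$, we have $W(B)=O(|B|^{-r})$ uniformly in $B$, where $|B|$ is the number of vertices of a tree in $B$.
\end{lemma}

\begin{proof}
The class $B$ prescribes the number of leaves on each level. Given the tree up to a non-empty level, the number of leaves on that level is binomial with success probability $p_0$. It takes any given value with probability at most $q$. This proves the first bound.

Now let the widest level of $B$ have $w$ vertices. Given that this level of $\cT$ has $w$ vertices, their fringe subtrees are independent copies of $\cT$, and $B$ prescribes how many of them lie in each class. Infinitely many classes have positive probability, and we fix $4r$ of them, for an integer $r$. A multinomial vector with $w$ trials and $4r+1$ cells of fixed positive probabilities takes each value with probability $O(w^{-2r})$. Thus $W(B)=O(w^{-2r})$. Since $|B|\le(H+1)w$, one of $H+1$ and $w$ is at least $\sqrt{|B|}$, and the second bound follows.
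\end{proof}

Given $\deg\cT=k$ and $\cT_c\in B$, Jensen's inequality bounds the mean of $\lambda(c)$ by
\begin{equation}\label{eq:jensen}
\log\big(1+(k-1)W(B)\big)=O\big((kW(B))^{\beta-1}\big).
\end{equation}
Since $\E\xi^\beta<\infty$, and $\sum_BW(B)^\beta|B|^2<\infty$ by Lemma~\ref{lem:iso}, we obtain the following.

\begin{corollary}\label{cor:twins}
We have $\E\sum_c\lambda(c)|\cT_c|^2<\infty$.
\end{corollary}

\subsection{Sums of non-negative tolls}

\begin{lemma}\label{lem:onepoint}
Let $\psi(T)\ge0$ be bounded by a polynomial in $|T|$ and vanish when $\deg T\le1$. Suppose that for all $\varepsilon,r>0$,
\[
\Prob\big(|\cT|\le n,\ \psi(\cT)>n^\varepsilon\deg\cT\big)=O(n^{-r}).
\]
Then $\E\sum_{v}\psi(\cT_{n,v})\le C_0\,n\E\psi(\cT)+o(n)$.
\end{lemma}

\begin{proof}
By the cycle lemma and \eqref{eq:density}, the vertices with $|\cT_{n,v}|\le n/2$ contribute
\[
n\E_n\big[\psi(\cF_1);\,|\cF_1|\le n/2\big]\le C_0\,n\E\psi(\cT).
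\]
The other vertices form a path $P$ starting at the root. Put $D=\sum_{v\in P}(d(v)-1)$. A union bound over $\cF_1,\dots,\cF_n$, divided by $\Prob(|\cT|=n)$, shows that $\psi(\cT_{n,v})\le n^\varepsilon d(v)$ for all $v$, except with probability $O(n^{3-r})$. Taking $r$ large, we see that $P$ contributes at most $2n^\varepsilon\E D+o(1)$.

Let $w$ be a child of the last vertex of $P$. Then $D$ counts the children of vertices of $P$ that are not on the path to $w$. The number of those to the right of this path is the sum of $d(v)-1$ over the vertices preceding $w$ in depth-first order. After rotation this is a sum over a cyclic interval, so it is at most $1+2\max_{j\le n}|S_j|$. The children on the left are treated by reflecting the tree, which preserves its law. Applying \eqref{eq:density} to the two halves of the sequence gives
\[
\E D=O\Big(1+\E\max_{j\le n}|S_j|\Big)=O(n^{1/\beta}).
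\]
The last step uses Doob's inequality and the von Bahr--Esseen inequality $\E|S_n|^\beta\le2n\E|\xi-1|^\beta$. Now choose $\varepsilon<1-1/\beta$.
\end{proof}

\subsection{Centering the toll by the degree}

For an integer $K\ge0$, define
\[
f_K(T)=\sum_BI\big(\max\{\deg T,|B|\}>K\big)\log(\mathrm{mult}(B)!),
\]
where $I$ denotes an indicator. Let $g_K(k)$ be its mean for $k$ independent branches distributed as $\cT$, and put
\[
\phi_K(T)=f_K(T)-g_K(\deg T),\qquad R_K(T)=\sum_{v\in T}\phi_K(T_v).
\]
Since $f_0=f$, the next statement contains Theorem~\ref{thm:reduction}.

\begin{proposition}\label{prop:main}
The quantity $\limsup_n\E R_K(\cT_n)^2/n$ is finite for every $K$, and it tends to $0$ as $K\to\infty$.
\end{proposition}

For a child $c$ of the root, put
\[
\lambda_K(c)=\lambda(c)\,I\big(\max\{\deg T,|T_c|\}>K\big),\qquad\phi_K^c(T)=\phi_K(T)-\lambda_K(c).
\]
As in \eqref{eq:delete}, $\phi_K^c(T)$ is a symmetric function of the branches other than $T_c$. It vanishes if $\deg T=1$. Let $\psi_K(T)=\phi_K(T)^2+\max_c\lambda_K(c)^2$, with an empty maximum equal to $0$. Then $(\phi_K^c)^2\le2\psi_K$. Our bounds involve the two numbers
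\[
\delta_K=\E\psi_K(\cT),\qquad\eta_K=\E\sum_c\lambda(c)\sum_{w\in\cT_c}|\phi_K(\cT_w)|.
\]

Both are finite and tend to $0$. Indeed, if $\deg T=k$, then replacing one branch changes $f_K$ by at most $\log k$. The Efron--Stein inequality therefore gives $\E[\psi_K(\cT)\mid\deg\cT=k]\le2k\log^2k$. Also $|\phi_K(T)|\le\log k!\le k^2$, so the inner sum in $\eta_K$ is at most $|\cT_c|^2$. Since $\phi_K$ and $\psi_K$ tend to $0$ pointwise, the claim follows from Corollary~\ref{cor:twins} and dominated convergence.

By McDiarmid's inequality, for $2\le k\le n$,
\[
\Prob\big(\phi_K(\cT)^2>n^\varepsilon k/2\mid\deg\cT=k\big)\le2\exp(-n^\varepsilon/\log^2n).
\]
Thus Lemma~\ref{lem:onepoint} applies to $\psi_K$, and
\begin{equation}\label{eq:psi}
\E\sum_v\psi_K(\cT_{n,v})\le C_0\delta_Kn+o(n).
\end{equation}

Cutting the degree sequence at a vertex $w$ destroys the fringe subtrees of the ancestors of $w$, so we have to control their tolls. For $u\prec w$, let $Y_u=|\phi_K^c(T_u)|$, where $c$ is the child of $u$ in the direction of $w$. Put $A(w)=\sum_{u\prec w}Y_u$. By \eqref{eq:orbit},
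\begin{equation}\label{eq:spine}
\sum_{u\prec w}|\phi_K(T_u)|\le A(w)+\log|T|.
\end{equation}
In the next two proofs, $\cT^1,\cT^2,\dots$ are independent copies of $\cT$. We write $Y$ for the value of $|\phi_K^c|$ when the root has degree $k$ and the other branches are $\cT^1,\dots,\cT^{k-1}$. The series
\[
y(x)=\E x^{|\cT|},\qquad L(x)=\frac1{1-x\Phi'(y(x))}
\]
satisfy $y=x\Phi(y)$ and $xy'=Ly$. Here $L$ is the generating function of a path of ancestors together with the branches hanging off it. In particular, for any toll $\psi$,
\begin{equation}\label{eq:pointing}
\E\Big[x^{|\cT|}\sum_v\psi(\cT_v)\Big]=L(x)\E\big[x^{|\cT|}\psi(\cT)\big].
\end{equation}

\begin{lemma}\label{lem:spine}
If $V$ is a uniformly random vertex of $\cT_n$, then $\E A(V)^2\le10C_0\delta_Kn+o(n)$.
\end{lemma}

\begin{proof}
The diagonal terms $Y_u^2$ of $A(V)^2$ sum to at most $2\sum_v\psi_K(\cT_{n,v})$. To treat the other terms, define, for a function $J$ of $(k,\cT^1,\dots,\cT^{k-1})$,
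\[
U_J(x)=\sum_{k\ge2}kp_k\E\big[J\,x^{1+|\cT^1|+\dots+|\cT^{k-1}|}\big].
\]
Two marked ancestors divide the path to $w$ into three parts, so
\[
\E\Big[x^{|\cT|}\sum_{w\in\cT}\ \sum_{u,u'\prec w,\ u\ne u'}Y_uY_{u'}\Big]=2L^3U_Y^2\,y.
\]
Write $\sqsubseteq$ for coefficientwise inequality, and put $H(x)=\E[x^{|\cT|}\psi_K(\cT)]$. We have
\[
U_Y^2\sqsubseteq U_{Y^2/(k-1)}U_{k-1},\qquad y\,U_{Y^2/(k-1)}\sqsubseteq4H,\qquad L^3U_{k-1}\sqsubseteq xL'.
\]
The first inequality follows from $2YY'\le\frac{k'-1}{k-1}Y^2+\frac{k-1}{k'-1}Y'^2$. For the second, regard the factor $y$ as a $k$-th branch, and use $k/(k-1)\le2$ and $Y^2\le2\psi_K$. The third holds because $U_{k-1}=xy\Phi''(y)$ and $xL'=L^2\big(x\Phi'(y)+x\Phi''(y)Ly\big)$. Consequently,
\[
2L^3U_Y^2\,y\sqsubseteq8xL'H\sqsubseteq8x(LH)'.
\]
Take the coefficient of $x^n$ and divide by $n\Prob(|\cT|=n)$. By \eqref{eq:pointing}, the off-diagonal terms of $A(V)^2$ have total mean at most $8\E\sum_v\psi_K(\cT_{n,v})$. Now apply \eqref{eq:psi}.
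\end{proof}

In the infinite forest, let $Q_N$ be the sum of $\phi_K(\cF_i)$ over those $i$ for which all vertices of $\cF_i$ lie in $\{1,\dots,N\}$. It is a function of $\xi_1,\dots,\xi_N$.

\begin{lemma}\label{lem:forest}
For an absolute constant $C$, we have $\frac1n\sum_{N\le n}\E Q_N^2\le C(\delta_K+\eta_K)n+o(n)$.
\end{lemma}

\begin{proof}
The indices $i\le N$ omitted from $Q_N$ are the strict ancestors of $N+1$. By \eqref{eq:spine}, for $N\le n$,
\begin{equation}\label{eq:three}
|Q_N|\le\Big|\sum_{i\le N}\phi_K(\cF_i)\Big|+A(N+1)+\max_{i\le n+1}\log|\cF_i|.
\end{equation}
The last term has second moment $o(n)$, because the variables $\log^2|\cF_i|$ are identically distributed and integrable.

For the first term, fix $i<j$. The sequence obtained by deleting the code of $\cF_j$ is independent of $\cF_j$, and it determines whether $i\prec j$. If $i\not\prec j$, it determines $\phi_K(\cF_i)$. If $i\prec j$, it determines $\phi_K^c(\cF_i)$, where $c$ is the child of $i$ towards $j$. As $\E\phi_K(\cF_j)=0$, it follows that
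\[
\E\big[\phi_K(\cF_i)\phi_K(\cF_j)\big]=\E\big[\lambda_K(c)\phi_K(\cF_j);\,i\prec j\big].
\]
For fixed $i$, the absolute values of these terms sum to at most $\eta_K$. So the first term in \eqref{eq:three} has second moment at most $N(\delta_K+2\eta_K)$.

It remains to treat $A(N+1)$. The diagonal terms of its square have total mean at most $2N\delta_K$. Let $\Omega_N$ be the total mean of the other terms, and put $z=1-1/n$ and $y=y(z)$. The vertices preceding a given vertex are those of the earlier trees, its ancestors, and those of the branches to the left of its ancestral path. Accordingly, define
\[
\nu(J)=\sum_{k\ge1}p_k\sum_{i=1}^k\E\big[J\,z^{1+|\cT^1|+\dots+|\cT^{i-1}|}\big].
\]
Then $\nu(1)=z(1-\Phi(y))/(1-y)$, so $1-\nu(1)=(1-z)/(1-y)$. Summing over the number of earlier trees and the depth $j$ of the vertex $N+1$, we get
\[
\frac1n\sum_{N\ge0}z^N\Omega_N=\frac{1-z}{1-y}\sum_{j\ge2}j(j-1)\nu(1)^{j-2}\nu(Y)^2=2n^2(1-y)^2\nu(Y)^2.
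\]
We have $\nu(Y^2/k)\le2\delta_K$, and $1-y^k\le2(1-y^{k-1})$ for $k\ge2$. By Cauchy--Schwarz,
\[
\nu(Y)^2\le\nu(Y^2/k)\,\nu\big(kI(k\ge2)\big)\le2\delta_K\sum_{k\ge2}kp_k\frac{1-y^k}{1-y}\le4\delta_K\frac{1-\Phi'(y)}{1-y}.
\]
Finally, $1-\Phi'$ is concave and vanishes at $1$, and $y\le z$. Therefore
\[
\tfrac12(1-y)(1-\Phi'(y))\le\int_y^1(1-\Phi'(u))\,du=\Phi(y)-y=\frac yz(1-z)\le\frac1n.
\]
Hence $\frac1n\sum_Nz^N\Omega_N\le16\delta_Kn$. Since $z^N\ge1/4$ for $N\le n$ and $n\ge2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:forest} and averaging, there is an integer $N\in[n/3,2n/3]$ with
\[
\E Q_N^2+\E Q_{n-N}^2\le C'(\delta_K+\eta_K)n+o(n),
\]
where $C'$ is absolute. Rotate the degree sequence of $\cT_n$ uniformly, and cut it into its first $N$ and last $n-N$ entries. The first entries of the two pieces belong to vertices $V$ and $V'$, each of which is uniform in $\cT_n$. The code of a fringe subtree is an interval within one piece unless its root is a strict ancestor of $V$ or $V'$. Write $Q'_{n-N}$ for $Q_{n-N}$ evaluated on the second piece. Then \eqref{eq:spine} gives
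\[
|R_K(\cT_n)|\le|Q_N|+|Q'_{n-N}|+A(V)+A(V')+2\log n.
\]
Apply \eqref{eq:density} to the first two terms and Lemma~\ref{lem:spine} to the next two. This bounds $\limsup_n\E R_K(\cT_n)^2/n$ by a constant independent of $K$ times $\delta_K+\eta_K$.
\end{proof}

\section{The automorphism group under the sharp moment condition}\label{sec:clt}

In this section we assume $\E\xi^2\log^2\xi<\infty$ and prove Theorem~\ref{thm:clt}.

\subsection{Asymptotic normality}

Following the truncation scheme of \cite{Janson,RSW}, we write
\[
F(\cT_n)-\mu n=X_{n,K}+R_K(\cT_n)+\sum_{v\in\cT_n}\big(g_K(d(v))-\E g_K(\xi)\big),
\]
where $X_{n,K}$ is the variable of Theorem~\ref{thm:janson} for the toll $f-f_K$. This toll is at most $\log K!$ and is determined by the generations up to $K+1$. So that theorem applies, with some variance constant $\sigma_K^2$.

We have $g_K(k)\to0$ for each $k$, and $0\le g_K(k)\le k\log k$. The moment assumption thus gives $\E g_K(\xi)^2\to0$. By \eqref{eq:degvar} and Proposition~\ref{prop:main},
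\[
\varepsilon_K^2:=\limsup_n\frac1n\E\big(F(\cT_n)-\mu n-X_{n,K}\big)^2\longrightarrow0\qquad(K\to\infty).
\]
Minkowski's inequality gives $|\sigma_K-\sigma_{K'}|\le\varepsilon_K+\varepsilon_{K'}$, so $\sigma_K$ has a limit $\sigma$. Letting first $n$ and then $K$ tend to infinity, we obtain \eqref{eq:clt} and the asymptotics of the mean and the variance.

\subsection{The variance constant}

Put $\bar f=f-\mu$, $\bar F(T)=F(T)-\mu|T|$ and $M_j(x)=\E[\bar F(\cT)^jx^{|\cT|}]$, and let $x\uparrow1$. Since $\E|\cT|=\infty$, we have $1-x=o(1-y)$, and hence $1/L\sim(1-y)\Var\xi$. We have shown that $\E\bar F(\cT_n)^2/n\to\sigma^2$. As $xy'=Ly\to\infty$, it follows that $M_2/L\to\sigma^2$. On the other hand, squaring $\bar F(T)=\bar f(T)+\sum_c\bar F(T_c)$ and solving for $M_2$ gives
\begin{equation}\label{eq:M2}
\frac{M_2}L=\E\big[\bar f(\cT)^2x^{|\cT|}\big]+2\E\Big[\bar f(\cT)\sum_c\bar F(\cT_c)x^{|\cT|}\Big]+x\Phi''(y)M_1^2.
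\end{equation}

By \eqref{eq:delete}, $\bar f^c:=\bar f(\cT)-\lambda(c)$ does not depend on $\cT_c$, and $\E\sum_c\bar f^c=\kappa$ with absolute convergence. Let $s(c)$ be $1$ plus the total size of the branches to the left of $c$. Using $\E\bar f(\cT)=0$, a telescoping sum and Corollary~\ref{cor:twins}, we find
\[
\E\big[\bar f(\cT)x^{|\cT|}\big]=\E\sum_c\big(\bar f^c+\lambda(c)\big)x^{s(c)}\big(x^{|\cT_c|}-1\big)=(y-1)(\kappa+o(1))+O(1-x).
\]
So $M_1\to-\kappa/\Var\xi$ by \eqref{eq:pointing}, and the last term of \eqref{eq:M2} tends to $\kappa^2/\Var\xi$. The middle term equals
\[
2M_1\E\sum_c\bar f^cx^{|\cT|-|\cT_c|}+2\E\sum_c\lambda(c)\bar F(\cT_c)x^{|\cT|}\longrightarrow-\frac{2\kappa^2}{\Var\xi}+2\E\sum_c\lambda(c)\bar F(\cT_c),
\]
by $\bar F(T)=O(|T|^2)$ and Corollary~\ref{cor:twins}. The first term tends to $\Var f(\cT)$. This proves \eqref{eq:sigma}.

For example, for labeled trees $\xi$ is Poisson. Then $\kappa=0$, and the multiplicities are independent Poisson variables $N_B$ with means $W(B)$, so
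\[
\sigma^2=\sum_B\Big(\Var\log N_B!+2\big(F(B)-\mu|B|\big)\E[N_B\log N_B]\Big).
\]
The first terms give approximately $0.0395$, in agreement with the value in \cite{OW}.

\subsection{Positivity of the variance}

We resample fringe subtrees of two shapes, as in \cite{RSW,RR}. The additional difficulty is that changing a fringe subtree can alter the tolls of its ancestors.

Fix $a\ge2$ with $p_a>0$. Let $A_1$ be a complete $a$-ary tree with $i\ge3$ internal vertices. Let $A_0$ be a tree whose $i$ internal vertices lie on a path from the root and have $a$ children each. The two trees have the same size and the same probability $\pi=\Prob(\cT=A_0)>0$. The difference
\[
\Delta=F(A_1)-F(A_0)=(i-1)\log a
\]
can be made arbitrarily large.

Call $v\in\cT_n$ a \emph{site} if $\cT_{n,v}$ equals $A_0$ or $A_1$ as an ordered tree, and put $\epsilon_v=-1$ or $1$ accordingly. Let $M$ be the number of sites, so that $\E M\sim2\pi n$ by Theorem~\ref{thm:janson}. Let $\mathcal G$ record the tree with each site replaced by a marked leaf. Given $\mathcal G$, the signs are independent and uniform. Thus $Z=\sum_v\epsilon_v$ has mean $0$ and variance at most $n$.

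By \eqref{eq:delete}, the quantity $F(T)-F(T_v)-\Lambda(v)$ does not change when $T_v$ is replaced. Switching $v$ from $A_0$ to $A_1$ therefore increases $F$ by at least $\Delta-\Lambda(v)$, with $\Lambda(v)$ evaluated before the switch. Hence
\[
\E[F(\cT_n)\epsilon_v\mid\mathcal G]\ge\Delta/2-\E[\Lambda(v)I(\epsilon_v=-1)\mid\mathcal G].
\]
Let $N(T)$ count the fringe copies of $A_0$ in $T$, and put $\psi(T)=\sum_c\lambda(c)N(T_c)$. Summing over the sites gives
\[
\Cov(F(\cT_n),Z)\ge\frac\Delta2\E M-\E\sum_u\psi(\cT_{n,u}).
\]

If $|T|\le n$ and $\psi(T)>n^\varepsilon\deg T$, then $T$ has two isomorphic branches of size larger than $n^\varepsilon/\log n$. By Lemma~\ref{lem:iso} and a union bound over at most $n^2$ pairs, $\psi$ satisfies the hypothesis of Lemma~\ref{lem:onepoint}. The expected number of fringe copies of $A_0$ rooted at depth $j$ in $\cT$ is $\pi$, and the class of a tree containing one has $W(B)\le q^j$. Bounding the left side of \eqref{eq:jensen} by $(k-1)W(B)$, we get $\E\psi(\cT)\le\E[\xi(\xi-1)]\,\pi/(1-q)$. Therefore
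\[
\Cov(F(\cT_n),Z)\ge\pi n\Big(\Delta-\frac{C_0\Var\xi}{1-q}\Big)-o(n).
\]
Choose $i$ so that the bracket is positive. Then $\Var F(\cT_n)\ge\Cov(F(\cT_n),Z)^2/n$ shows that $\sigma^2>0$. This completes the proof of Theorem~\ref{thm:clt}.

\section{The automorphism group for heavier tails}\label{sec:heavy}

By Theorem~\ref{thm:reduction}, we may replace $F(\cT_n)$ by
\[
G_n=\sum_{i\le n}g(\xi_i)\quad\text{conditioned on }S_n=-1,
\]
with an error $O_P(\sqrt n)$. We begin with two lemmas on such sums.

\subsection{Conditioned sums over the degrees}

\begin{lemma}\label{lem:g}
Let $\ell(k)=g(k)/k$. For $1\le j<k$ we have $0\le\ell(k)-\ell(j)\le\log(k/j)$. As $k\to\infty$, $\ell(k)-\ell(j)\sim\log(k/j)$ uniformly in $j<k$. In particular, $g(k)\sim k\log k$.
\end{lemma}

\begin{proof}
Let $X_{k,B}\sim\mathrm{Bin}(k,W(B))$. By \eqref{eq:delete}, $g(k+1)-g(k)=\sum_BW(B)\E\log(1+X_{k,B})$. Hence
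\[
t_k:=(k+1)\big(g(k+2)-2g(k+1)+g(k)\big)=\sum_BW(B)\Big[(k+1)W(B)\E\log\Big(1+\frac1{1+X_{k,B}}\Big)\Big].
\]
Each bracket with $W(B)>0$ lies in $[0,1]$, because $\E(1+X_{k,B})^{-1}\le1/((k+1)W(B))$. It tends to $1$ by the law of large numbers and Fatou's lemma. So $0\le t_k\le1$ and $t_k\to1$. Summation by parts gives
\[
\ell(k+1)-\ell(k)=\frac{t_0+\dots+t_{k-1}}{k(k+1)}.
\]
This lies between $0$ and $\log(1+1/k)$, and is asymptotic to the latter. Summing these increments and using $\ell(1)=0$ proves the lemma.
\end{proof}

The second lemma uses the classical Fourier method for conditioned sums; see Holst \cite{Holst}.

\begin{lemma}\label{lem:cond}
Let $X_1,X_2,\dots$ be independent copies of a non-negative integer variable $X$ with finite mean, $\Prob(X=0)>0$ and span $h$. Put $\Sigma_n=\sum_{i\le n}(X_i-\E X)$ and $Z_n=\sum_{i\le n}\zeta_n(X_i)$, for real functions $\zeta_n$. Suppose that $(\Sigma_n/a_n,Z_n)$ converges in distribution, that the first coordinate of the limit is a non-degenerate stable variable of index in $(1,2]$, and that the characteristic function $\chi(s,t)$ of the limit has no zeros. Then
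\begin{equation}\label{eq:chi}
|\chi(s,t)|\le Ce^{-\gamma|s|}/|\chi(0,t)|
\end{equation}
for some $C,\gamma>0$. If $x_n+n\E X\in h\mathbb Z$ and $x_n/a_n\to x$, then $Z_n$ conditioned on $\Sigma_n=x_n$ converges to the law with characteristic function
\[
\int_{\mathbb R}e^{-isx}\chi(s,t)\,ds\Big/\int_{\mathbb R}e^{-isx}\chi(s,0)\,ds.
\]
In particular, if the limit has independent coordinates, then conditioning on such a value $x_n=O(a_n)$ does not change the limit of $Z_n$.
\end{lemma}

\begin{proof}
Let $\varphi_n(s,t)=\E\exp\big(is(X-\E X)/a_n+it\zeta_n(X)\big)$. Fourier inversion gives
\[
\E\big[e^{itZ_n};\,\Sigma_n=x_n\big]=\frac h{2\pi a_n}\int_{|s|\le\pi a_n/h}e^{-isx_n/a_n}\varphi_n(s,t)^n\,ds.
\]
Apply $1-\cos(u+u')\ge\frac12(1-\cos u)-(1-\cos u')$ to the symmetrized variables. This yields
\[
1-|\varphi_n(s,t)|^2\ge\tfrac12\big(1-|\varphi_n(s,0)|^2\big)-\big(1-|\varphi_n(0,t)|^2\big),
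\]
and therefore
\[
|\varphi_n(s,t)|^n\le\exp\Big(-\frac n4\big(1-|\varphi_n(s,0)|^2\big)\Big)\,|\varphi_n(0,t)|^{-n}.
\]
The function $1-|\E e^{iuX}|^2$ is positive on $(0,\pi/h]$, and it is regularly varying at $0$ with index larger than $1$ \cite[Section 2.6]{IL}. Also $n(1-|\varphi_n(1,0)|^2)$ has a positive limit, and $a_n=O(n)$. By Potter's bounds, there is $\gamma>0$ such that $n(1-|\varphi_n(s,0)|^2)\ge4\gamma|s|$ for $1\le|s|\le\pi a_n/h$ and large $n$. This proves \eqref{eq:chi} and justifies dominated convergence in the integral. The limiting denominator is positive because the stable density is. The limiting ratio is continuous in $t$ by \eqref{eq:chi}, so L\'evy's continuity theorem applies. The last assertion follows by passing to subsequences.
\end{proof}

\subsection{Necessity of the moment condition}

We prove Theorem~\ref{thm:converse}. Let $X$ have the law of $\xi$ given $\xi\le K$, where $K$ is so large that $X$ is non-constant with span $h$. Let $\cH$ be generated by the variables $\xi_iI(\xi_i>K)$, $i\le n$. Put
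\[
\mathcal I=\{i\le n:\xi_i\le K\},\qquad\Sigma=\sum_{i\in\mathcal I}(\xi_i-\E X)=S_n-\E[S_n\mid\cH].
\]

For (a), condition on $S_n=-1$. By \eqref{eq:degvar}, $|\mathcal I|/n\to\Prob(\xi\le K)$ in probability and $\Sigma=O_P(\sqrt n)$. Given also $\cH$, the variables $\xi_i$ with $i\in\mathcal I$ are independent copies of $X$ conditioned on the value of $\Sigma$. Choose $\theta$ so that $g(X)-\theta X$ is uncorrelated with $X$. Up to an $\cH$-measurable term, $G_n$ equals $\sum_{i\in\mathcal I}(g(\xi_i)-\theta\xi_i)$. By the bivariate central limit theorem and Lemma~\ref{lem:cond}, the conditional law of $G_n/\sqrt n$, suitably shifted, converges in probability to a normal law with variance
\[
\tau_K^2=\min_{\theta,\theta'}\sum_{k\le K}p_k\big(g(k)-\theta k-\theta'\big)^2.
\]
Thus $\limsup_n\sup_x\Prob(|G_n-x|\le M\sqrt n\mid S_n=-1)\le M/\tau_K$.

The sequence $\tau_K$ is non-decreasing. If it were bounded, then the terms belonging to two fixed points of the support would keep the minimizers bounded. Fatou's lemma would then give $\E(g(\xi)-\theta\xi-\theta')^2<\infty$ for some $\theta,\theta'$. Since $g(k)\sim k\log k$, this contradicts $\E\xi^2\log^2\xi=\infty$. So $\tau_K\to\infty$, and (a) follows from Theorem~\ref{thm:reduction}.

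For (b), put $v=\Var\xi$ and $v_K=\Prob(\xi\le K)\Var X$, so that $v_K\to v$. On $\cH$, the conditioned measure has density $D_n=\Prob(S_n=-1\mid\cH)/\Prob(S_n=-1)$ with respect to the unconditioned one. Under the latter, $\E[S_n\mid\cH]/\sqrt n$ converges in distribution to $N_K\sim\mathrm N(0,v-v_K)$. The local limit theorems for $X$ and $\xi$ then give
\[
D_n\xrightarrow{d}\sqrt{v/v_K}\,\exp\big(-N_K^2/(2v_K)\big).
\]
Hence the total variation distance $\E(1-D_n)_+$ between the two measures on $\cH$ tends to $0$ when first $n$ and then $K$ tend to infinity. For fixed $K$, the difference $G_n-\E[G_n\mid\cH]=\sum_{i\in\mathcal I}(g(\xi_i)-\E g(X))$ is $O_P(\sqrt n)$ under both measures.

It follows that, if $b_n/\sqrt n\to\infty$, then $(F(\cT_n)-e_n)/b_n$ converges to $\mathrm N(0,1)$ exactly when the \emph{unconditioned} variable $(G_n-e_n)/b_n$ does. Either convergence forces $b_n/\sqrt n\to\infty$: the first by (a), and the second because $\Var g(\xi)=\infty$. So suitable constants exist if and only if $g(\xi)$ is in the domain of attraction of the normal law. By the classical criterion \cite[Section 2.6]{IL}, this means that $\E[g(\xi)^2;\,g(\xi)\le x]$ is slowly varying. As $g$ is non-decreasing and $g(k)\sim k\log k$, this is equivalent to the condition in (b).

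\subsection{Tail index between one and two}

We prove Theorem~\ref{thm:heavy}(a). Here we may take $a_n=m_n$, and $\sqrt n\log n=o(m_n)$. Put $\tilde g_n(k)=g(k)-k\ell(m_n)$ and
\[
Z_n=\frac1{m_n}\sum_{i\le n}\big(\tilde g_n(\xi_i)-\E\tilde g_n(\xi)\big)=\frac{G_n-\mu n-\ell(m_n)S_n}{m_n}.
\]
It suffices to find the limit of $Z_n$ given $S_n=-1$. Write $x=k/m_n$. By Lemma~\ref{lem:g}, $\tilde g_n(k)/m_n$ lies between $0$ and $x\log x$, and it approaches $x\log x$ uniformly for $x$ in compact subsets of $(0,\infty)$.

Fix $s,t$ and let $\omega_n=(s\xi+t\tilde g_n(\xi))/m_n$. The measures $n\Prob(\xi/m_n\in\cdot)$ converge vaguely on $(0,\infty)$ to $\alpha x^{-\alpha-1}dx$. For $\beta'\in(\alpha,2)$ we have
\[
|e^{i\omega_n}-1-i\omega_n|=O\big(\min\{(\xi/m_n)^{\beta'},(\xi/m_n)^\beta\}\big).
\]
By Karamata's theorem, the ranges $\xi<\varepsilon m_n$ and $\xi>m_n/\varepsilon$ are therefore negligible when first $n\to\infty$ and then $\varepsilon\to0$. This gives
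\begin{equation}\label{eq:levy}
n\E\big(e^{i\omega_n}-1-i\omega_n\big)\to\Psi(s,t).
\end{equation}
Also $n(\E\omega_n)^2=O(n\log^2n/m_n^2)\to0$. So the characteristic function of $(S_n/m_n,Z_n)$ tends to $e^{\Psi(s,t)}$, and Lemma~\ref{lem:cond} gives the stated limit.

The substitution $x\mapsto x/t$ shows that $\Psi(s,t)=t^\alpha\Psi(s/t-\log t,1)$ for $t>0$. The function $\operatorname{Re}\Psi(u,1)$ is continuous and strictly negative. By \eqref{eq:chi}, it is at most $-\gamma'(1+|u|)$ for some $\gamma'>0$. Thus $|\E e^{itZ_\alpha}|=O(e^{-\gamma'|t|^\alpha})$, and $Z_\alpha$ has a density.

To rule out a normal law, fix $r\ge1$ and now let $\omega_n=r(\tilde g_n(\xi)+\xi\log r)/m_n$, which is at least $-r/e$. On $S_n=-1$, the centered sum of the $n$ corresponding variables is $rZ_n+o(1)$. Split this sum into two halves, and apply Cauchy--Schwarz and \eqref{eq:density}. We obtain
\[
\E_ne^{-rZ_n/2}\le(C_0+o(1))\big(\E e^{-(\omega_n-\E\omega_n)}\big)^{n/2}\le(C_0+o(1))\exp\Big(\frac n2\E\big(e^{-\omega_n}-1+\omega_n\big)\Big).
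\]
As in \eqref{eq:levy}, the last exponent converges to
\[
\frac12\int_0^\infty\big(e^{-rx\log(rx)}-1+rx\log(rx)\big)\frac{\alpha\,dx}{x^{\alpha+1}}=Cr^\alpha,
\]
with $C$ independent of $r$. By Fatou's lemma, $\E e^{-rZ_\alpha/2}\le C_0e^{Cr^\alpha}$ for all $r\ge1$. Since $\alpha<2$, no non-degenerate normal variable satisfies this bound.

\subsection{Tail index two}

We prove Theorem~\ref{thm:heavy}(b). Let $\rho_k=k^2p_k$ and
\[
w_n=\min_\theta\sum_{1\le k\le m_n}\rho_k(\ell(k)-\theta)^2=\frac{\sum_{1\le j<k\le m_n}\rho_j\rho_k(\ell(k)-\ell(j))^2}{\sum_{k\le m_n}\rho_k}.
\]
The argument used for $\tau_K$ shows that $w_n\to\infty$. The same formula with $\log$ in place of $\ell$ gives $b_n^2/n$. In both double sums, the terms with bounded $k$ contribute $O(1)$. So Lemma~\ref{lem:g} gives $b_n^2\sim nw_n$, and in particular $\sqrt n=o(b_n)$.

The minimizer $\theta_n$ is a weighted mean of the values $\ell(k)$, so $\theta_n\ge0$ and $r_n:=\ell(m_n)-\theta_n\ge0$. We claim that
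\begin{equation}\label{eq:small}
m_n(1+r_n)=o(b_n),\qquad\theta_n=o(\sqrt{w_n}).
\end{equation}
Fix $U\ge2$. For $e^{-U}m_n<k\le m_n$, place mass $n\rho_k/m_n^2$ at the point $\ell(m_n)-\ell(k)$. By regular variation and Lemma~\ref{lem:g}, these measures converge to twice Lebesgue measure on $[0,U]$. Hence
\[
\frac{nw_n}{m_n^2}\ge2\int_0^U(r_n-u)^2\,du+o(1+r_n^2)\ge\Big(\frac U4+o(1)\Big)(1+r_n^2).
\]
As $U$ is arbitrary, the first claim follows. For the second, fix $J$. If $\E\xi^2=\infty$, we use $\theta_n^2\sum_{k\le J}\rho_k\le2w_n+O(1)$. Otherwise we use
\[
\sum_{1\le k\le J}\rho_k(\theta_n-\ell(k))=\sum_{J<k\le m_n}\rho_k(\ell(k)-\theta_n)\le\Big(w_n\sum_{k>J}\rho_k\Big)^{1/2}.
\]
In either case, letting first $n$ and then $J$ tend to infinity proves the claim.

Now put $\tilde g_n(k)=g(k)-\theta_nk$, $\xi'=\xi I(\xi\le m_n)$ and $a_n^2=n\Var\xi'$. Lemma~\ref{lem:g} gives $|\tilde g_n(k)|\le k(r_n+|\log(k/m_n)|)$. By Karamata's theorem and \eqref{eq:small}, we have $m_n=o(a_n)$ and
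\[
n\E[\xi;\,\xi>m_n]=O(m_n),\qquad n\E\big[|\tilde g_n(\xi)|;\,\xi>m_n\big]=O(m_n(1+r_n))=o(b_n).
\]
So we may truncate each $\xi_i$ in this way when computing the unconditioned limit of
\begin{equation}\label{eq:pair}
\Big(\frac{S_n}{a_n},\ \frac1{b_n}\sum_{i\le n}\big(\tilde g_n(\xi_i)-\E\tilde g_n(\xi)\big)\Big).
\end{equation}
The truncated, normalized summands are uniformly $o(1)$, by the same estimates. The choice of $\theta_n$ and \eqref{eq:small} give
\[
\E\tilde g_n(\xi')^2=w_n,\qquad\E[\xi'\tilde g_n(\xi')]=0,\qquad\E\tilde g_n(\xi')=O(1+\theta_n)=o(\sqrt{w_n}).
\]
By Lindeberg's theorem, \eqref{eq:pair} converges to a pair of independent standard normal variables. By Lemma~\ref{lem:cond}, its second coordinate has the same limit given $S_n=-1$. On that event the coordinate equals $(G_n-\mu n+\theta_n)/b_n$. Since $\theta_n+\sqrt n=o(b_n)$, Theorem~\ref{thm:reduction} completes the proof of Theorem~\ref{thm:heavy}.

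\end{document}
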